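\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\rk}{rk}

\title{Independence of multipliers via an exchange argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gorbovickis: for every $d\ge2$, any $2d-2$ distinct cycles of degree $d$ rational maps have algebraically independent multipliers, as long as at most $d$ of the cycles are fixed points. An exchange argument, based on the monodromy of cycles, reduces the theorem to lower bounds on the number of independent multipliers of one given period, possibly supplemented by a fixed point. All of these bounds are read off from one triangular Jacobian matrix.
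\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$. The rational maps of degree $d$ form an irreducible quasiprojective variety $\Rat_d$, and their M\"obius conjugacy classes form a moduli space $\mathcal M_d$ of dimension $2d-2$. Natural functions on these spaces come from periodic orbits, which we call \emph{cycles}. Throughout, \emph{period} means exact period. A cycle $\cO$ of $f$ of period $m$ has \emph{multiplier} $\lambda_\cO=(f^m)'(z)$, where $z\in\cO$, and it is \emph{simple} if $\lambda_\cO\ne1$. A simple cycle moves holomorphically with the map. Its multiplier is therefore a holomorphic germ on $\Rat_d$, and this germ is a branch of an algebraic function.

Milnor~\cite{Mil93} showed that the fixed point multipliers parameterize $\mathcal M_2$. By a theorem of McMullen~\cite{McM87}, in every degree \emph{some} $2d-2$ multipliers are algebraically independent. Not every choice works, since the multipliers of the $d+1$ fixed points satisfy the holomorphic index formula $\sum_i 1/(1-\lambda_i)=1$. Gorbovickis recently proved that there is no other obstruction.

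\begin{theorem}[\cite{G26}]\label{thm:main}
Let $d\ge2$, and select $2d-2$ distinct cycles, at most $d$ of which have period $1$. Then their multipliers, as multiple-valued algebraic functions on $\Rat_d$, are algebraically independent over $\bbC$.
\end{theorem}

In other words, for any $f\in\Rat_d$ and any such collection of simple cycles of $f$, the multiplier germs at $f$ satisfy no nonzero polynomial relation. One consequence is the existence of hyperbolic components of disjoint type with prescribed periods; see~\cite[Corollary~1.3]{G26}.

The original proof has several parts. Most tuples of periods are treated in~\cite{G15}, by matings when $d=2$ and by an inductive selection of cycles of $z^d$ when $d\ge3$. In~\cite{G26} the remaining tuples are reached by induction on the degree, using a degeneration with one hole. The six cycles of period two in degree four escape this induction and require a second degeneration, with three holes.

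The purpose of this paper is to replace all of these parts by two short steps. The first is an exchange argument (Lemma~\ref{lem:exchange}). If a minimal algebraic relation involves one cycle of period $m$, then the multiplier of \emph{every} cycle of period $m$ is algebraic over the multipliers in the relation. So there is no need to realize each tuple of periods: one can work with a single period at a time. The second step is a computation for the family
\[
qz+\sum_{r=1}^{d-1}\frac{b_r}{z-a_r}
\]
at $b_1=\dots=b_{d-1}=0$, carried out for all degrees and periods at once. The only non-elementary input is the classical description of the monodromy of periodic points of $z^d+c$ (Theorem~\ref{thm:monodromy}), on which \cite{G15} and~\cite{G26} also rely. No earlier result on independence of multipliers is used.

The second step builds on~\cite[Section~4]{G26}. Our family is an additive version, with $d-1$ holes, of the three-hole degeneration introduced there. The cycles passing near one or two holes, the ratios $\rho_{rs}$ of their multipliers, and the device of placing two holes at opposite points all appear there for degree four and period two. The idea of studying multipliers near degenerate maps is credited in~\cite{G26} to Huguin; see also~\cite{Hug24}, and~\cite{Zha26} for a different degeneration of cycles of periods one and two. The exchange argument is a standard kind of reasoning about circuits of matroids, but we are not aware of an earlier application of it to multipliers.

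\section{Strategy of the proof of Theorem~\ref{thm:main}}

\subsection{Monodromy of cycles and the exchange step}

Fix an integer $N$ that bounds the periods of the selected cycles. From now on all cycles have period at most $N$. Let $\Omega\subset\Rat_d$ be the set of maps $f$ such that each of $f,f^2,\dots,f^N$ has only simple fixed points. This set is Zariski open and contains $f_0(z)=z^d$, so it is connected and dense.

Cycles can be continued along any path in $\Omega$. Continuation preserves periods, keeps distinct cycles distinct, and preserves polynomial relations between multipliers. It is therefore enough to prove Theorem~\ref{thm:main} for the multiplier germs at $f_0$.

\begin{definition}
Let $\cC_m$ be the set of cycles of $f_0$ of period $m$. The \emph{rank} $\rk S$ of a set $S$ of cycles of $f_0$ is the transcendence degree over $\bbC$ of the field generated by the germs $\lambda_\cO$, $\cO\in S$. The set $S$ is \emph{independent} if $\rk S=|S|$, and \emph{dependent} otherwise.
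\end{definition}

The following theorem is due to Bousch~\cite{Bou92} for $d=2$ and to Lau and Schleicher~\cite{LS94,Sch17} in general; see also Morton~\cite{Mor98}. The passage from one period to several is explained in~\cite[Section~5]{G16}, and the formulation below is that of~\cite[Theorem~2.1]{GT24}.

\begin{theorem}\label{thm:monodromy}
Consider the periodic points of $f_0$ in $\bbC$ of period at most $N$. Every permutation of these points that commutes with $f_0$ is induced by continuation along a loop in $\Omega$, based at $f_0$, that consists of maps of the form $z^d+c$.
\end{theorem}

The fixed point at infinity is easily included (compare~\cite[Section~2]{G15}).

\begin{lemma}\label{lem:swap}
Any two cycles of $f_0$ of the same period are interchanged by a loop in $\Omega$ that returns every other cycle to itself.
\end{lemma}

\begin{proof}
If neither cycle is $\{\infty\}$, this follows from Theorem~\ref{thm:monodromy}. Now let $M_t$ be a path in $\PSL_2(\bbC)$ from the identity to $z\mapsto1/z$. Then $M_t\circ f_0\circ M_t^{-1}$ is a loop in $\Omega$, and it acts on cycles by $z\mapsto 1/z$. Conjugating the transposition of the fixed points $0$ and $1$ by this loop gives the transposition of $\infty$ and $1$. Together with the transpositions of finite fixed points, it generates all permutations of the fixed points.
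\end{proof}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $C$ be a minimal dependent set of cycles, and let $\widehat C$ be the union of those sets $\cC_m$ that meet $C$. Then $\rk\widehat C=|C|-1$.
\end{lemma}

\begin{proof}
By minimality, $\rk C=|C|-1$. Let $\cO'\in\widehat C\setminus C$, and choose $\cO\in C$ of the same period as $\cO'$. Continue a relation among the multipliers of $C$ along the loop from Lemma~\ref{lem:swap} that interchanges $\cO$ and $\cO'$. This shows that $(C\setminus\{\cO\})\cup\{\cO'\}$ is dependent. Since $C\setminus\{\cO\}$ is independent, $\lambda_{\cO'}$ is algebraic over the field generated by the multipliers of $C\setminus\{\cO\}$. Hence $\rk\widehat C=\rk C$.
\end{proof}

In view of this lemma, only the ranks of full sets $\cC_m$ and of their unions matter. We need the following bounds, which are proved in Section~\ref{sec:holes}.

\begin{proposition}\label{prop:rank}
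Let $d\ge2$ and $2\le m\le N$. Then
\begin{enumerate}[(i)]
\item\label{it:fixed} $\rk\cC_1\ge d$;
\item\label{it:almost} $\rk\cC_m\ge2d-3$ and $\rk(\cC_1\cup\cC_m)\ge2d-2$;
\item\label{it:full} $\rk\cC_m\ge2d-2$, provided that $m\ge3$ or $d\ge4$.
\end{enumerate}
\end{proposition}

\subsection{Proof of the main theorem modulo Proposition~\ref{prop:rank}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the selected cycles are dependent, and let $C$ be a minimal dependent subset of them. By Lemma~\ref{lem:exchange},
\begin{equation}\label{eq:small}
\rk\widehat C<|C|\le2d-2 .
\end{equation}
If $C$ consists of fixed points, then $|C|\le d$ by hypothesis, and \eqref{eq:small} contradicts part~\ref{it:fixed} of Proposition~\ref{prop:rank}.

So $C$ contains a cycle of period at least $2$. By~\eqref{eq:small} and parts~\ref{it:almost} and~\ref{it:full}, it follows that $C$ contains no fixed point, that $C$ contains no cycle of period at least $3$, and that $d\in\{2,3\}$. Thus $\widehat C=\cC_2$. For these two degrees $|\cC_2|=d(d-1)/2=2d-3$, so part~\ref{it:almost} gives $\rk\widehat C\ge|\cC_2|\ge|C|$. This again contradicts~\eqref{eq:small}.
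\end{proof}

\section{Multipliers near a linear map with $d-1$ holes}\label{sec:holes}

Put $n=d-1$ and $a_1=1$, and consider the family
\[
G_p(z)=qz+\sum_{r=1}^n\frac{b_r}{z-a_r},
\qquad p=(q,a_2,\dots,a_n,b_1,\dots,b_n)\in\bbC^{2n}.
\]
Write $\bfb=(b_1,\dots,b_n)$. We work in a small neighborhood $W$ of a parameter $p^*$ at which $\bfb=0$, the number $q=q^*$ is real and greater than $1$, and the points $a_r=a_r^*$ are distinct and lie on the unit circle. We shrink $W$ whenever necessary.

Let $W^\times\subset W$ be the subset where $b_1\cdots b_n\neq0$. For $p\in W^\times$ the map $G_p$ has degree $d$, and $\infty$ is a simple fixed point with multiplier $1/q$. On $\{\bfb=0\}$ the map degenerates to $qz$, and the poles $a_r$ become \emph{holes}. The inverse branches of $G_p$, however, extend holomorphically across this locus. Fix a disk $D$ centered at $0$ whose radius lies strictly between $1$ and $q^*$.

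\begin{lemma}[Inverse branches]\label{lem:branches}
There are holomorphic functions $\phi_0,\dots,\phi_n\colon D\times W\to D$ such that $G_p(\phi_j(y,p))=y$ for all $j$, all $y\in D$ and all $p\in W^\times$. For $r\ge1$ we have $\phi_r=a_r+b_r\psi_r$ with $\psi_r$ holomorphic on $D\times W$, and
\[
\phi_0=\frac yq,\qquad \psi_r=\frac1{y-qa_r}\qquad\text{on }\{\bfb=0\}.
\]
\end{lemma}

\begin{proof}
After clearing denominators, the equation $G_p(z)=y$ becomes
\begin{equation}\label{eq:poly}
(qz-y)\prod_{r}(z-a_r)+\sum_{r}b_r\prod_{s\ne r}(z-a_s)=0 .
\end{equation}
For $\bfb=0$ its roots are $y/q,a_1,\dots,a_n$. When $p=p^*$ and $y\in\overline D$, these roots lie in $D$, and they are distinct because $|y/q^*|<1$. Hence they continue to holomorphic functions $\phi_0,\dots,\phi_n\colon D\times W\to D$. For $p\in W^\times$ no $a_r$ is a root of~\eqref{eq:poly}, so $G_p(\phi_j)=y$.

Now substitute $z=\phi_r$ in~\eqref{eq:poly} and divide by $\prod_{s\ne r}(\phi_r-a_s)\neq0$. The result is
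\[
(\phi_r-a_r)\Bigl(y-q\phi_r-\sum_{s\ne r}\frac{b_s}{\phi_r-a_s}\Bigr)=b_r .
\]
On $\{\bfb=0\}$ the second factor equals $y-qa_r$, which at $p^*$ does not vanish for $y\in\overline D$. We take $\psi_r$ to be the reciprocal of this factor.
\end{proof}

Composing these branches produces the cycles that we need.

\begin{lemma}[Cycles through one or two holes]\label{lem:cycles}
Let $m\ge1$ and $r,s\in\{1,\dots,n\}$.
\begin{enumerate}[(a)]
\item For $p\in W^\times$ the map $G_p$ has a repelling cycle of period $m$ whose multiplier has reciprocal $\nu_r=b_ru_r$. Here $u_r$ is holomorphic and nonvanishing on $W$, and
\[
u_r=-\frac{q^{m-1}}{a_r^2(1-q^m)^2}\qquad\text{on }\{\bfb=0\}.
\]
\item Suppose that $m\ge3$, or that $m=2$ and $r\ne s$. For $p\in W^\times$ the map $G_p$ has a repelling cycle of period $m$ whose multiplier has reciprocal $\nu_{rs}=b_rb_su_{rs}$. Here $u_{rs}$ is holomorphic and nonvanishing on $W$, and
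\[
u_{rs}=\frac{q^{m-2}}{(a_s-qa_r)^2(a_r-q^{m-1}a_s)^2}\qquad\text{on }\{\bfb=0\}.
\]
\end{enumerate}
In both cases the cycle depends holomorphically on $p$.
\end{lemma}

\begin{proof}
Let $(w_0,\dots,w_{m-1})$ be $(r,0,\dots,0)$ in case~(a) and $(r,s,0,\dots,0)$ in case~(b). We regard the $\phi_j$ as functions of $y$ that depend on $p$, and write a prime for $\partial/\partial y$. For $\bfb=0$ the composition $\phi_{w_0}\circ\dots\circ\phi_{w_{m-1}}$ is the constant $a_r$. By the implicit function theorem it has a fixed point $z_0$ that is holomorphic in $p\in W$ and equals $a_r$ on $\{\bfb=0\}$. Put $z_m=z_0$ and $z_j=\phi_{w_j}(z_{j+1})$ for $j=m-1,\dots,1$. For $p\in W^\times$ we have $G_p(z_j)=z_{j+1}$ for $0\le j<m$, and therefore
\begin{equation}\label{eq:product}
\frac1{(G_p^m)'(z_0)}=\prod_{j=0}^{m-1}\phi_{w_j}'(z_{j+1}).
\end{equation}
On $\{\bfb=0\}$ the sequence $(z_0,\dots,z_m)$ equals
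\[
(a_r,\ q^{1-m}a_r,\ \dots,\ q^{-1}a_r,\ a_r)
\qquad\text{or}\qquad
(a_r,\ a_s,\ q^{2-m}a_r,\ \dots,\ q^{-1}a_r,\ a_r),
\]
in cases (a) and~(b) respectively. In both cases $z_{m-1}$ differs from $z_0,\dots,z_{m-2}$ at $p^*$, and hence near $p^*$. So the period is exactly $m$.

By Lemma~\ref{lem:branches} we have $\phi_k'=b_k\psi_k'$ for $k\ge1$, while $\phi_0'=1/q$ and $\psi_k'=-(y-qa_k)^{-2}$ on $\{\bfb=0\}$. Thus the product~\eqref{eq:product} has the form $b_ru_r$ or $b_rb_su_{rs}$, with $u_r$ and $u_{rs}$ holomorphic on $W$. On $\{\bfb=0\}$ we get
\[
u_r=-\frac{q^{1-m}}{(q^{1-m}a_r-qa_r)^2},
\qquad
u_{rs}=\frac{q^{2-m}}{(a_s-qa_r)^2(q^{2-m}a_r-qa_s)^2},
\]
which are the stated formulas. These values are nonzero at $p^*$. The product~\eqref{eq:product} vanishes at $p^*$, so the cycles are repelling when $W$ is small.
\end{proof}

The factors $b_r$ and $b_s$ cancel in the ratio
\[
\rho_{rs}:=\frac{\nu_r\nu_s}{\nu_{rs}}=\frac{u_ru_s}{u_{rs}} .
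\]
This ratio is therefore holomorphic on $W$. On $\{\bfb=0\}$ it equals $R(a_s/a_r,q)$, where
\[
R(\zeta,q)=\frac{q^m\,h(\zeta,q)^2}{(1-q^m)^4},
\qquad
h(\zeta,q)=(\zeta-q)(\zeta^{-1}-q^{m-1}).
\]
Let $m\ge2$, $|\zeta|=1$ and $q>1$. Then $h\ne0$ and $\partial_\zeta h=q\zeta^{-2}-q^{m-1}$, so
\begin{equation}\label{eq:crit}
\partial_\zeta R(\zeta,q)=0\quad\Longleftrightarrow\quad m=2\ \text{ and }\ \zeta=\pm1 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
We first explain how this family bounds ranks from below. Consider $k$ functions, chosen among $1/q$, $\nu_r$ and $\rho_{rs}$, whose differentials at $p^*$ are linearly independent. They remain so at a nearby point $p\in W^\times$. There these functions are rational expressions in the multipliers of some simple cycles of $G_p$. By the chain rule, some $k$ of these multipliers have linearly independent differentials at $G_p\in\Rat_d$, and hence at a nearby map in $\Omega$. Near that map they define a submersion to $\bbC^k$, so they satisfy no polynomial relation. Continuing to $f_0$, we conclude that the union of the sets $\cC_j$, over the periods $j$ involved, has rank at least $k$.

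Since $\nu_r=b_ru_r$, we have $d\nu_r=u_r\,db_r$ at $p^*$, with $u_r\neq0$. For $m=1$ it follows that the $n+1=d$ functions $\nu_1,\dots,\nu_n,1/q$ have independent differentials at $p^*$. This proves~\ref{it:fixed}.

Now let $m\ge2$. Choose $a_2^*,\dots,a_n^*$ different from $\pm1$, with $a_3^*=-a_2^*$ if $n\ge3$. The rational functions $R(1,\cdot)$ and $R(-1,\cdot)$ vanish at $q=0$ and are not identically zero, so they are nonconstant. Choose $q^*>1$ to be a critical point of neither. Let $\tau$ be any one of the following functions:
\begin{itemize}
\item $\tau=1/q$, the multiplier of the fixed point $\infty$;
\item $\tau=\rho_{11}$, if $m\ge3$;
\item $\tau=\rho_{23}$, if $m=2$ and $n\ge3$.
\end{itemize}
In each case, at $p^*$ we have
\[
d\tau\equiv c\,dq\pmod{db_1,\dots,db_n}\qquad\text{for some }c\ne0 .
\]
This is clear for $1/q$. For $\rho_{11}$ it holds because $\rho_{11}=R(1,q)$ on $\{\bfb=0\}$. For $\rho_{23}$ it holds because $a_3^*/a_2^*=-1$ and $\partial_\zeta R(-1,q^*)=0$ by~\eqref{eq:crit}.

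Recall that $a_1=1$, so $\rho_{1s}=R(a_s,q)$ on $\{\bfb=0\}$. Hence, at $p^*$,
\[
\frac{\partial(\nu_1,\dots,\nu_n,\ \tau,\ \rho_{12},\dots,\rho_{1n})}
{\partial(b_1,\dots,b_n,\ q,\ a_2,\dots,a_n)}
=
\begin{pmatrix}
\operatorname{diag}(u_r)_{r=1}^n&0&0\\[0.3em]
*&c&0\\[0.3em]
*&*&\operatorname{diag}\bigl(\partial_\zeta R(a_s^*,q^*)\bigr)_{s=2}^n
\end{pmatrix},
\]
where the last block row and column are absent if $n=1$. This matrix is triangular of size $2n=2d-2$. Its diagonal entries are nonzero, the last $n-1$ of them by~\eqref{eq:crit}.

The $2d-3$ functions other than $\tau$ involve only cycles of period $m$, so $\rk\cC_m\ge2d-3$. The choice $\tau=1/q$ gives $\rk(\cC_1\cup\cC_m)\ge2d-2$, which completes~\ref{it:almost}. Finally, if $m\ge3$ or $d\ge4$, we can take $\tau=\rho_{11}$ or $\tau=\rho_{23}$. Then all $2d-2$ functions involve only cycles of period $m$, and~\ref{it:full} follows.
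\end{proof}

\end{document}
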